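\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

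\title{The Cantor winning exponent of badly approximable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badly approximable $m\times n$ matrices are hyperplane absolute winning for every choice of weights. We ask how much less than a hyperplane Alice needs. Let $\kappa$ be the smaller of the multiplicities of the largest row weight and the largest column weight. We prove that she wins by deleting neighbourhoods of affine subspaces of codimension $\kappa$, and that no larger codimension suffices; for one explicit family of weights our two bounds differ by one. Outside this family the Cantor winning exponent is therefore exactly $\kappa/mn$, which is $1/\max(m,n)$ for equal weights. It follows that every Ahlfors regular set of codimension less than $\kappa$ contains a subset of full dimension consisting of badly approximable matrices, with no hypothesis of curvature or arithmetic. The same threshold governs bounded orbits of diagonal flows on the space of lattices.
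\end{abstract}

\section{Introduction and Results}\label{intro}

Fix positive weights $\br=(r_1,\ldots,r_m)$ and $\bs=(s_1,\ldots,s_n)$, each with sum $1$. A real $m\times n$ matrix $X$ belongs to $\bad(\br;\bs)$ if
\[
\inf_{p\in\ZZ^m,\ q\in\ZZ^n\setminus\{0\}}\ \max_i|(Xq+p)_i|^{1/r_i}\cdot\max_j|q_j|^{1/s_j}>0 .
\]
This is a null subset of $\RR^N$, where $N=mn$. Since Schmidt \cite{Schmidt1,Schmidt2} its size has been measured by games, and in particular by the \emph{absolute game} \cite{McMullen}, the \emph{$k$ dimensional absolute game} \cite{BFKRW} and the \emph{potential game} \cite{FSU}. The Cantor constructions behind the proof of Schmidt's conjecture \cite{BPV} led Badziahin and Harrap \cite{BH} to a parallel notion, that of an \emph{$\eps$ Cantor winning} set.

Badziahin, Harrap, Nesharim and Simmons \cite{BHNS} showed that the parameter $\eps$ has a geometric meaning: a Borel subset of $\RR^N$ is $\eps$ Cantor winning exactly when it meets every Ahlfors regular set of dimension greater than $N(1-\eps)$. The largest such $\eps$, which we call the \emph{Cantor winning exponent}, thus says when dimension alone forces a regular fractal or a submanifold to meet the set. The purpose of this paper is to compute it for $\bad(\br;\bs)$.

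\subsection{Known results}

The games are defined in \S\ref{definitions}. For equal weights Schmidt \cite{Schmidt2} proved that $\bad(\br;\bs)$ is winning, and it was shown to be hyperplane absolute winning in \cite{BFKRW} for vectors and in \cite{BFS} for matrices. Weighted vectors were treated in a series of works, including \cite{BPV,An,NS,Beresnevich}, which ended with the theorem of Beresnevich, Nesharim and Yang \cite{BNY}. The general case, which goes back to a question of Kleinbock \cite{Kleinbock}, was recently settled by Wu:

\begin{proposition}[\cite{Wu1}]\label{prop:wu}
For all weights, $\bad(\br;\bs)$ is hyperplane absolute winning.
\end{proposition}

See also \cite{AGK,Wu2} for bounded orbits on homogeneous spaces and \cite{DS} for vectors on manifolds. The link with fractals is provided by:

\begin{proposition}[{\cite[Theorem 1.5, Lemma 4.4, Theorem 4.7]{BHNS}}]\label{prop:bhns}
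A set $E\sub\RR^N$ is $\eps$ Cantor winning precisely when it is $N(1-\eps)$ potential winning. If $E$ is $c$ potential winning and $K$ is $\delta$ Ahlfors regular with $\delta>c$, then $\dim_H(E\cap K)=\delta$.
\end{proposition}

Proposition \ref{prop:wu} gives the lower bound $1/N$ for the exponent \cite{BH}. For vectors this is exact, because $\bad(\br;\bs)$ misses all rational hyperplanes. For matrices the subspaces $\{Xq+p=0\}$ and their transposed analogues give only the upper bound $\min(m,n)/N$. Moreover, the hyperplane game gives no information about a set that lies inside a hypersurface.

\subsection{New results}

Let $a_0$ be the number of indices at which $r_i$ is maximal, let $b_0$ be the number of indices at which $s_j$ is maximal, and put
\[
d=m+n,\qquad \kappa=\min(a_0,b_0).
\]
We call the weights \emph{exceptional} if
\begin{equation}\label{eq:exceptional}
a_0=b_0\ge2,\qquad a_0\text{ divides }d,\qquad\text{and}\qquad d>2a_0 .
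\end{equation}
Equal weights are never exceptional. Set $\kappa_*=\kappa-1$ for exceptional weights and $\kappa_*=\kappa$ for all others.

\begin{theorem}\label{thm:winning}
The set $\bad(\br;\bs)$ is $N-\kappa_*$ dimensionally absolute winning and $\kappa_*/N$ Cantor winning.
\end{theorem}

When $\kappa_*=1$ this is Proposition \ref{prop:wu}, and otherwise it is strictly stronger. In the other direction, we construct sets that avoid $\bad(\br;\bs)$ and whose dimension can be well above that of the rational subspaces:

\begin{theorem}\label{thm:sharp}
If $N>1$, there are compact Ahlfors regular sets disjoint from $\bad(\br;\bs)$ whose dimension is arbitrarily close to $N-\kappa$.
\end{theorem}

The two theorems combine to give the following classification:

\begin{corol}\label{cor:exact}
Suppose that the weights are not exceptional. Then $\bad(\br;\bs)$ is
\begin{itemize}
\item[1.] $k$ dimensionally absolute winning if and only if $k\ge N-\kappa$;
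\item[2.] $c$ potential winning if and only if $c\ge N-\kappa$;
\item[3.] $\eps$ Cantor winning if and only if $\eps\le\kappa/N$.
\end{itemize}
In particular, Schmidt's set of badly approximable systems of $m$ linear forms in $n$ variables has Cantor winning exponent $1/\max(m,n)$.
\end{corol}

So for $m,n\ge2$ the exponent is discontinuous in the weights: a generic perturbation of the equal weights lowers it from $1/\max(m,n)$ to $1/mn$.

We also obtain a matrix form of Schmidt's conjecture on fractals and submanifolds of small codimension:

\begin{corol}\label{cor:fractals}
Let $(\br_i;\bs_i)$ be countably many pairs of weights, all with $\kappa_*\ge\kappa_0$. If $K\sub\RR^N$ is $\delta$ Ahlfors regular and $\delta>N-\kappa_0$, then
\[
\dim_H\Big(K\cap\bigcap_i\bad(\br_i;\bs_i)\Big)=\delta .
\]
The same holds for every Lipschitz submanifold $K$ of dimension $\delta>N-\kappa_0$.
\end{corol}

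For example, every Lipschitz submanifold of codimension less than $n$ in the space of $n\times n$ matrices contains a subset of full dimension consisting of badly approximable matrices. The submanifold may be flat, and it may be defined over the rationals.

These results have a dynamical form. Let $\Omega$ be the set of nonzero vectors $\omega\in\RR^d$ with $\omega_1\ge\cdots\ge\omega_d$ and $\sum\omega_i=0$. For any $\omega\in\RR^d$ write $D_\omega=\diag(e^{\omega_1},\ldots,e^{\omega_d})$. Given $w\in\Omega$, let $a_0$ and $b_0$ be the multiplicities of its largest and smallest entries, and define $\kappa$ and $\kappa_*$ as above. Put
\[
E(w)=\Big\{g\in\GL_d(\RR):\ \inf_{t\ge0}\ \min_{v\in\ZZ^d\setminus\{0\}}\|D_{tw}\,gv\|>0\Big\}\sub\RR^{d^2}.
\]
By Mahler's criterion, $g\in E(w)$ if and only if the unimodular lattice homothetic to $g\ZZ^d$ has a bounded forward orbit in $\SL_d(\RR)/\SL_d(\ZZ)$.

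\begin{theorem}\label{thm:flows}
For every $w\in\Omega$, the set $E(w)$ is $d^2-\kappa_*$ dimensionally absolute winning on $\GL_d(\RR)$. Its complement in $\GL_d(\RR)$ contains compact Ahlfors regular sets of dimension arbitrarily close to $d^2-\kappa$.
\end{theorem}

\begin{rem}
We do not determine the exponent for exceptional weights. There we only show that it lies between $(\kappa-1)/N$ and $\kappa/N$. Remark \ref{rem:exceptional} identifies the step that fails.
\end{rem}

\begin{rem}
The proofs in \cite{BNY,Wu1} use quantitative nondivergence for absolutely decaying measures. A measure carried by a hypersurface is never absolutely decaying, so we describe Alice's strategy directly. Several ingredients are borrowed. The idea that a subspace which a shear fails to expand can be contracted by a second diagonal element is taken from Wu \cite{Wu1}. Concave thresholds for covolumes go back to Eskin and Margulis \cite{EM}, and the Schubert varieties in Lemma \ref{lem:codim} are pencils in the sense of \cite{ABRS}. Replacing a hypersurface by hyperplanes through its derivatives is familiar from \cite{Schmidt2,FKMS}; we need a version in higher codimension.
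\end{rem}

\section{Background, notation, and definitions}\label{definitions}

All games are played in $\RR^N$ with the sup norm, so that balls are closed cubes. In each game Bob chooses nested balls $B_0\supseteq B_1\supseteq\cdots$ with $\rad(B_{i+1})\ge\beta\cdot\rad(B_i)$, where $0<\beta<1$ is a parameter, and Alice replies to each of them. She wins by default if Bob cannot move or if the radii do not tend to zero. Otherwise the common point of the balls is called the \emph{outcome}. A set is winning \emph{on} an open set if Alice can win whenever $B_0$ lies in that open set.

A closed set is \emph{$\delta$ Ahlfors regular} if it is the support of a measure that gives mass comparable to $\rho^\delta$ to all balls of small radius $\rho$ centred on it.

\subsection{The $k$ dimensional absolute game}

Let $0\le k<N$. A \emph{$k$-slab of width $x>0$} is the closed $x$-neighbourhood of an affine subspace of dimension $k$. In the $k$ dimensional absolute game Alice answers $B_i$ with one $k$-slab of width at most $\beta\cdot\rad(B_i)$, and $B_{i+1}$ must be disjoint from it. A set $E$ is \emph{$k$ dimensionally absolute winning} if for every $\beta$ she can force the outcome to lie in $E$. The case $k=N-1$ is \emph{hyperplane absolute winning}.

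\subsection{The potential game and Cantor winning}

In the $(c,\beta)$ potential game Alice answers $B_i$ with countably many balls whose radii $x$ satisfy $\sum x^c\le(\beta\cdot\rad(B_i))^c$. Bob need not avoid them, but Alice wins if the outcome lies in $E$ or in any ball she has chosen. The set $E$ is \emph{$c_0$ potential winning} if she can win for all $c>c_0$ and all $\beta$.

Let $0<\eps_0\le1$. A set $E$ is \emph{$\eps_0$ Cantor winning} if, for every starting cube, every $0<\eps<\eps_0$ and every large integer $R$, it contains the limit set of a construction in which each surviving cube is cut into $R^N$ equal cubes and at most $R^{N(1-\eps)}$ of these are discarded. By \cite[Corollary 3.3]{BHNS} this agrees with the definition in \cite{BH}. We use it only through Proposition \ref{prop:bhns}.

\subsection{The slab game}

Our strategies are for the following version of the potential game of \cite[Appendix C]{FSU}. Given $c,\theta>0$, Alice answers $B_i$ by \emph{deleting} countably many $k$-slabs, whose widths $x$ satisfy
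\begin{equation}\label{eq:legal}
\sum\big(x/\rad(B_i)\big)^c\le\theta .
\end{equation}
She wins if the outcome lies in $E$ or in a deleted slab. We say that $E$ is \emph{$k$ slab winning} if she can win for all $\beta$, $c$ and $\theta$. This property is preserved when $k$ is increased. It is also preserved by countable intersections, since Alice can play the $j$th strategy with $2^{-j}\theta$ in place of $\theta$. The next lemma is essentially contained in \cite[Appendix C]{FSU}, and we include the short proof.

\begin{lemma}\label{lem:games}
A $k$ slab winning set is $k$ potential winning and $k$ dimensionally absolute winning. The same is true on an open set.
\end{lemma}

\begin{proof}
The part of a $k$-slab of width $x\le\rho$ inside a ball of radius $\rho$ can be covered by $C(\rho/x)^k$ balls of radius $x$. In the $(c,\beta)$ potential game these cost $C\rho^c(x/\rho)^{c-k}$. So for $c>k$ Alice wins by following her slab strategy with exponent $c-k$ and small $\theta$.

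Now consider the absolute game. By compactness there is $M=M(N,\beta)$ such that for each ball $B$ of radius $\rho$ one can find $M$ slabs of width $\beta\rho$ with the following property: every $k$-slab of width at most $\beta\rho/2$ meets $B$ in a subset of one of them. Choose $c>0$ with $(1-1/M)\beta^{-c}\le1-1/(2M)$, and put $\theta=(\beta/2)^c/(2M)$. Alice runs her slab strategy in the background. Let $\Phi_i$ be the sum of $(x/\rad(B_i))^c$ over all slabs produced up to turn $i$ that meet $B_i$. Then $\Phi_0\le\theta$. If $\Phi_i\le(\beta/2)^c$, all these slabs have width at most $\beta\cdot\rad(B_i)/2$, so with one move Alice can make $B_{i+1}$ miss a subfamily that carries a proportion $1/M$ of $\Phi_i$. Hence
\[
\Phi_{i+1}\le(1-1/M)\beta^{-c}\,\Phi_i+\theta\le(\beta/2)^c .
\]
A slab containing the outcome would make $\Phi_i$ unbounded. So the outcome lies in $E$.
\end{proof}

\subsection{Lattices}

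Order the weights so that $w=(r_1,\ldots,r_m,-s_1,\ldots,-s_n)$ belongs to $\Omega$, and put
\[
u_X=\begin{pmatrix}I_m&X\\0&I_n\end{pmatrix}.
\]
By the Dani correspondence in its weighted form \cite{Kleinbock}, $X\in\bad(\br;\bs)$ if and only if $u_X\in E(w)$. The two definitions of $a_0$ and $b_0$ agree. We treat matrices and flows together by playing on an affine space $\PPP$ of $d\times d$ matrices. In the \emph{matrix case} $\PPP=\{u_X\}$ and $w$ is as above. In the \emph{group case} $\PPP$ is the space of all $d\times d$ matrices and $w\in\Omega$ is arbitrary. From now on $N=\dim\PPP$.

Exterior powers of $\RR^d$ carry their Euclidean norms. For a rational subspace $W\sub\RR^d$ of dimension $r$, let $\xi_W$ be the wedge product of a basis of $W\cap\ZZ^d$, so that $\|\xi_W\|\ge1$. For $g\in\GL_d(\RR)$ put
\[
\cov(g,W)=\log\|g\xi_W\|-\frac rd\log|\det g|,\qquad \langle W\rangle=r(d-r).
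\]
Both quantities vanish for $W=0$ and $W=\RR^d$. We use the standard inequality
\begin{equation}\label{eq:submodular}
\cov(g,W)+\cov(g,W')\ge\cov(g,W+W')+\cov(g,W\cap W').
\end{equation}

\begin{lemma}\label{lem:isolation}
Let $A,A'\ge0$, and suppose that every rational subspace $U$ satisfies
\[
\cov(g,U)+A\langle U\rangle\ge\cov(g,W)+A\langle W\rangle-A'.
\]
Then $\cov(g,W')\ge\cov(g,W)+2A-2A'$ for every rational $W'\ne W$ with $\dim W'=\dim W$.
\end{lemma}

\begin{proof}
If $e=\dim W-\dim(W\cap W')\ge1$, then $\langle W+W'\rangle+\langle W\cap W'\rangle=2\langle W\rangle-2e^2$. Add the hypotheses for $U=W+W'$ and $U=W\cap W'$, and apply \eqref{eq:submodular}.
\end{proof}

\begin{lemma}\label{lem:unimodal}
Let $V\sub\RR^d$ be a subspace, let $\zeta\in\bigwedge^r\RR^d$ be nonzero and decomposable, and let $\zeta^{(j)}$ be its component in $\bigwedge^jV\wedge\bigwedge^{r-j}V^\perp$. If $j_1<j<j_2$, then $\|\zeta^{(j)}\|\ge\min(\|\zeta^{(j_1)}\|,\|\zeta^{(j_2)}\|)$.
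\end{lemma}

\begin{proof}
Take an orthonormal basis of the subspace defined by $\zeta$ whose projections to $V$ are orthogonal, say with squared lengths $c_1,\ldots,c_r\in[0,1]$. This basis stays orthogonal when $V$ is dilated by $\sqrt x$. Therefore
\[
\sum_j\|\zeta^{(j)}\|^2x^j=\|\zeta\|^2\prod_{i=1}^r(c_ix+1-c_i).
\]
A polynomial with nonnegative coefficients and only real roots has unimodal coefficients.
\end{proof}

\section{Winning strategies}\label{strategies}

In this section we prove the following statement. Together with Lemma \ref{lem:games} and Proposition \ref{prop:bhns}, it implies Theorem \ref{thm:winning} and the first half of Theorem \ref{thm:flows}.

\begin{theorem}\label{thm:slab}
The set $E(w)\cap\PPP$ is $N-\kappa_*$ slab winning on $\PPP\cap\GL_d(\RR)$.
\end{theorem}

\textit{Outline of the strategy.} When Bob's ball has radius $e^{-(\omega_1-\omega_d)}$, the lattice $D_\omega g\ZZ^d$ varies over the ball essentially by a shear in one corner of the matrix. The size of that corner is given by the multiplicities of $\omega_1$ and $\omega_d$. In \S\ref{sec:codim} we show that, outside a variety of codimension $\kappa_*$, the shear puts a subspace in a position where it is not contracted, and in \S\ref{sec:requests} we show that Alice can avoid such a variety cheaply. In \S\S\ref{sec:tree}--\ref{sec:proof} we assume that some subspace has very small covolume at time $t$ and trace this back through a tree of diagonal matrices. We end at a matrix that is too small to produce such a covolume. Square matrices with equal weights need a separate argument, given in \S\ref{sec:square}.

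Throughout the section we fix the parameters $\beta,c,\theta$ and Bob's first ball $B_0\sub\PPP\cap\GL_d(\RR)$. Slabs have codimension $\kappa_*$. The letter $C$, and the constants implied by $O(\cdot)$ and $\asymp$, depend only on $w$ and $B_0$.

\subsection{Expansion by a block}\label{sec:codim}

A \emph{block} is a pair of integers $a,b\ge\kappa_*$ with $h:=a+b\le d$; in the matrix case we also require $a\le m$ and $b\le n$. Let $V^+$ be spanned by the first $a$ basis vectors of $\RR^d$, let $V^-$ be spanned by the last $b$, and put $V=V^+\oplus V^-$. For an $a\times b$ matrix $Y$, let $n_Y$ be the $d\times d$ identity matrix with $Y$ placed in its upper right corner. It preserves $V$ and fixes $V^\perp$ pointwise. Define
\[
\bff=(\underbrace{b,\ldots,b}_a,0,\ldots,0,\underbrace{-a,\ldots,-a}_b),\qquad
\bz=(\underbrace{d-h,\ldots,d-h}_a,-h,\ldots,-h,\underbrace{d-h,\ldots,d-h}_b).
\]
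The \emph{weight} of a standard basis vector of $\bigwedge^jV$ is the logarithm of its eigenvalue under $D_\bff$. It is an integer.

Call $j\in\{0,\ldots,h\}$ \emph{idle} if $j\in\{0,h\}$, or if $a=b=\kappa_*$ and $j\in\{2,h-2\}$. No two idle numbers are consecutive. Let $\pi_j$ be the orthogonal projection of $\bigwedge^jV$ onto the span of the basis vectors of weight at least $0$ if $j$ is idle, and of weight at least $1$ otherwise.

\begin{lemma}\label{lem:codim}
For every nonzero decomposable $\zeta\in\bigwedge^jV$, the algebraic set $\{Y:\pi_j(n_Y\zeta)=0\}$ is empty or has codimension at least $\kappa_*$.
\end{lemma}

\begin{proof}
The set is empty if $j\in\{0,h\}$, so let $0<j<h$. Let $U\sub V$ be the subspace defined by $\zeta$. Denote by $i$ and $i'$ the dimensions of the kernel and the cokernel of the projection $n_YU\to V^+$, so that $j-i=a-i'$. The largest weight occurring in $n_Y\zeta$ is
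\[
(j-i)b-ia=ab-ia-i'b .
\]
The map $Y\mapsto n_Y^{-1}V^-$ is a chart of the Grassmannian of $b$-planes in $V$, and the $b$-planes meeting $U$ in dimension $i$ form a submanifold of codimension $i(a-j+i)=ii'$. So it suffices to show that $ii'\ge\kappa_*$ whenever $\pi_j(n_Y\zeta)=0$.

In that situation $ia+i'b\ge ab$. If $i=0$ this forces $j=0$, and if $i'=0$ it forces $j=h$. Hence $i,i'\ge1$, and
\[
ii'=i+i'-1+(i-1)(i'-1)\ge i+i'-1 .
\]
If $a\ne b$ or $ia+i'b>ab$, then $(i+i')\max(a,b)>ab$, so $ii'\ge\min(a,b)\ge\kappa_*$. There remains the case $a=b=i+i'$. Here the largest weight is zero, so $j$ is not idle. If $i,i'\ge2$ then $ii'\ge a$. Otherwise $ii'=a-1$ and $j=2i\in\{2,h-2\}$. Since $j$ is not idle, $a>\kappa_*$, and again $ii'\ge\kappa_*$.
\end{proof}

\subsection{From varieties to slabs}\label{sec:requests}

We use standard facts about semialgebraic sets, for which see \cite{BCR}.

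\begin{lemma}\label{lem:flat}
Let $0\le k<p$. Let $\mathcal Z$ be a compact semialgebraic set and let $f:\mathcal Z\times[-1,1]^p\to[0,\infty)$ be continuous and semialgebraic. Assume that for every $\zeta$ the zero set of $f(\zeta,\cdot)$ has dimension at most $k$. Then there are an integer $\nu$ and a constant $C_1\ge3\cdot6^\nu$ with the following property. Let $\zeta\in\mathcal Z$ and $0<\delta<1/C_1$, and put $\delta_i=\delta^{6^i}$. One can attach to every $y_0\in[-1,1]^p$ at most $C_1$ affine $k$-planes, in such a way that whenever $f(\zeta,y)\le\delta^{C_1}$ there is $i\in\{0,\ldots,\nu\}$ for which
\[
\|y-y_0\|\le\delta_i^3\quad\Longrightarrow\quad y\text{ is within }C_1\delta_i^5\text{ of a plane attached to }y_0 .
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $f$. Let $S$ range over the subsets of $\{1,\ldots,p\}$ with $k+1$ elements, and let $Z_S(\zeta,\eta)\sub\RR^S$ be the projection of $\{y:f(\zeta,y)\le\eta\}$. Let $\varrho(\eta)\ge0$ be the supremum, over all $\zeta$ and $S$, of the radii of balls contained in $Z_S(\zeta,\eta)$. Then $\varrho(\eta)\to0$ as $\eta\to0$. Indeed, otherwise compactness would give a ball inside some $Z_S(\zeta,0)$, which has dimension at most $k$. As $\varrho$ is semialgebraic, there is $\gamma_0>0$ with $\varrho(\eta)\le\eta^{\gamma_0}$ for small $\eta$.

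Fix $\zeta$ and take $\eta=\delta^{C_1}$. The sets $Z_S(\zeta,\eta)$ have bounded complexity, so the boundary of each lies in the zero set of a nonzero polynomial $P_S$ in the variables indexed by $S$, of degree at most a constant $D$. Normalise the largest coefficient of $P_S$ to have modulus $1$. Every point of $Z_S(\zeta,\eta)$ is within $\varrho(\eta)$ of its boundary, so
\begin{equation}\label{eq:small}
f(\zeta,y)\le\eta\quad\Longrightarrow\quad P_S(y)=O(\eta^{\gamma_0})\ \text{ for all }S.
\end{equation}

Suppose that for each $S$ we are given a unit vector $v_S\in\RR^p$ supported on $S$. These vectors span a space of dimension at least $p-k$. If not, their span would project injectively onto some $p-k-1$ coordinates, and the vector $v_S$ supported on the remaining coordinates would vanish. By compactness, some $p-k$ of the $v_S$ have a wedge product whose norm is bounded below by a positive constant.

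We can now define the planes attached to $y_0$. Consider every way of choosing, for each $S$, a partial derivative $Q_S=\partial^{\alpha}P_S$ with $\nabla Q_S(y_0)\ne0$. Let $H_S$ be the hyperplane on which the first order Taylor polynomial of $Q_S$ at $y_0$ vanishes. Select $p-k$ of these hyperplanes whose unit normals are as in the previous paragraph, and attach their intersection to $y_0$. A point within distance $x$ of every $H_S$ is within $O(x)$ of this $k$-plane.

Let $f(\zeta,y)\le\eta$, and let $\nu$ be the number of pairs $(S,\alpha)$ with $|\alpha|\le D$. For some $0\le i\le\nu$, none of the numbers $|\partial^\alpha P_S(y)|$ lies in $(\delta_{i+1},\delta_i]$. If $C_1$ is large, then $|P_S(y)|\le\delta_{\nu+1}$ by \eqref{eq:small}, while by the normalisation some derivative of $P_S$ exceeds $\delta$ in modulus at $y$. Looking at a derivative of least order that exceeds $\delta_i$, we find for each $S$ a derivative $Q_S$ of $P_S$ with
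\[
|Q_S(y)|\le\delta_i^6,\qquad \|\nabla Q_S(y)\|>\delta_i .
\]
If $\|y-y_0\|\le\delta_i^3$, then $\|\nabla Q_S(y_0)\|\ge\delta_i/2$, and the Taylor polynomial of $Q_S$ at $y_0$ is $O(\delta_i^6)$ at $y$. So $y$ is within $O(\delta_i^5)$ of every $H_S$, as required.
\end{proof}

Fix $C_0\ge1$ such that right multiplication by $g^{-1}$ increases the sup norm of a matrix by a factor of at most $C_0$, for all $g\in B_0$. For $0<\rho<\rad(B_0)$, let $g_\rho$ be the centre of Bob's first ball of radius at most $\rho/C_0$. Given a block, write
\begin{equation}\label{eq:Y}
gg_\rho^{-1}=I+Z,\qquad Y_\rho(g)=\rho^{-1}\cdot(\text{upper right }a\times b\text{ corner of }Z).
\end{equation}
For $g$ in that ball, the entries of $Z$ have modulus at most $\rho$ and those of $Y_\rho(g)$ at most $1$.

\begin{lemma}\label{lem:request}
There are $\gamma=\gamma(d)>0$ and $\eta_0>0$ with the following property. Let a block and numbers $0<\rho<\rad(B_0)$ and $0<\eta<\eta_0$ be given, together with a decomposable $\zeta\in\bigwedge^jV$, which may depend on $g_\rho$. Then Alice can delete at most $C$ slabs so that any outcome $g$ outside them satisfies
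\begin{equation}\label{eq:request}
\|\pi_j(n_{Y_\rho(g)}\zeta)\|\ge\eta\|\zeta\| .
\end{equation}
Each slab is deleted in answer to a ball $B$ with $\beta\eta\rho/C_0\le\rad(B)\le\rho/C_0$, and has width at most $\beta^{-1}\eta^\gamma\rad(B)$.
\end{lemma}

We refer to these deletions as a \emph{request} for $\zeta$ at scale $\rho$ with tolerance $\eta$.

\begin{proof}
We may assume that $\|\zeta\|=1$. By Lemma \ref{lem:codim}, we can apply Lemma \ref{lem:flat} to $f(\zeta,Y)=\|\pi_j(n_Y\zeta)\|$ on the set of decomposable unit vectors, with $p=ab$, $k=ab-\kappa_*$ and $\delta=\eta^{1/C_1}$. The affine map $Y_\rho$ is onto on $\PPP$, and its linear part has a right inverse of norm $O(\rho)$, namely $Y\mapsto(n_{\rho Y}-I)g_\rho$. In the matrix case this uses $a\le m$ and $b\le n$.

For each $0\le i\le\nu$, Alice waits for the first ball $B$ of radius at most $\rho\delta_i^3/C_0$, and takes $y_0$ to be the image of its centre under $Y_\rho$. She deletes slabs of width $C\rho\delta_i^5$ around the preimages of the planes attached to $y_0$. The outcome $g$ satisfies $\|Y_\rho(g)-y_0\|\le\delta_i^3$, so if \eqref{eq:request} fails then $g$ lies in one of these slabs. Finally, $\rad(B)\ge\beta\rho\delta_i^3/C_0\ge\beta\rho\eta/C_0$, and the ratio of the width to $\rad(B)$ is at most $CC_0\beta^{-1}\delta^2\le\beta^{-1}\delta$ when $\eta$ is small. There are finitely many choices of $a,b,j,\kappa_*$ for a given $d$, so one $\gamma$ serves for all of them.
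\end{proof}

\subsection{Trees of diagonal matrices}\label{sec:tree}

Until \S\ref{sec:square} we exclude the \emph{square case} $a_0=b_0=d/2\ge2$. By the definition of $\kappa_*$ we then have:
\begin{equation}\label{eq:divides}
\text{if }a_0=b_0=\kappa_*\ge2,\text{ then }\kappa_*\text{ does not divide }d.
\end{equation}

The \emph{level} of $\omega\in\Omega$ is $\lambda(\omega)=\omega_1-\omega_d>0$. We attach to $\omega$ the multiplicities $a$ and $b$ of its first and last entries, and with them $h$, $V$, $\bff$ and $\bz$. The other $d-h$ coordinates of $\omega$ are called \emph{inner}. Fix $0<\eps\le1/(2d^2)$, requiring in the matrix case also that $\eps d\lambda(w)\le\min_i|w_i|$. Put
\[
\Delta=\frac2{c\gamma\eps},\qquad L_\ell=L_0+\ell\Delta\quad(\ell\ge0).
\]
The number $L_0$ is chosen last. It is assumed to be large in terms of $w,B_0,\beta,c,\theta$ and $\eps$.

For each integer $t\ge1$ we build a tree whose nodes are labelled by elements of $\Omega$. The root is $tw$ and has depth $0$. A node $\omega$ of depth $\ell$ is of one of three kinds, where $L=L_\ell$:
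\begin{itemize}
\item[(T)] It is \emph{terminal} if $\lambda(\omega)\le3d^2L$. It has no children.
\item[(S)] It is \emph{short} if it is not terminal and one of the gaps $\omega_a-\omega_{a+1}$ and $\omega_{d-b}-\omega_{d-b+1}$ is at most $2dL$; this forces $h<d$. Its only child is $\omega-T\bff$, where $T\le2dL$ is the first time at which one of the two gaps closes.
\item[(L)] Otherwise it is \emph{long}. Its children are $\omega^\pm=\omega^0\pm\eps L\bz$, where $\omega^0=\omega-L\bff$.
\end{itemize}
A short step lowers the level by at most $2d^2L$ and strictly increases $h$. A long step lowers the level by exactly $hL$. It leaves both gaps larger than $L$, in $\omega^0$ as well as in $\omega^\pm$, so it preserves $a$ and $b$. Hence all nodes lie in $\Omega$, each tree is finite, and $a\ge a_0$, $b\ge b_0$ throughout.

We check that $(a,b)$ is always a block. Only the matrix case needs an argument. Along a branch, the values of $L$ at the long steps add up to at most $t\lambda(w)/2$. A coordinate that is still inner has been moved only by the multiples of $\bz$, and hence by at most $\eps dt\lambda(w)/2<t\min_i|w_i|$. So it has kept its original sign. The first entry of a node is positive and the last is negative. Therefore only the first $m$ coordinates can join the top group and only the last $n$ can join the bottom group.

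The \emph{threshold} of a node $\omega$ of depth $\ell$ is
\[
A=4d^3(d+1-h)L_\ell .
\]
We say that $g$ \emph{violates} the node if $\cov(D_\omega g,W)<-A\langle W\rangle$ for some rational subspace $W$. Such a $W$ is proper and nonzero, so $1\le\langle W\rangle\le d^2$. All roots have the same threshold. Taking $W$ to be a line, we see that a point $g\in B_0$ which violates no root belongs to $E(w)$.

\subsection{Proof of Theorem \ref{thm:slab} outside the square case}\label{sec:proof}

\textit{The strategy.} For every long node $\omega$ of every tree, Alice does the following. Let $\ell$ be its depth, and put
\[
L=L_\ell,\qquad \rho=e^{-\lambda(\omega^0)}=e^{hL-\lambda(\omega)},\qquad \eta=e^{-\eps L/2}.
\]
Since $L_0$ is large, $\rho<\rad(B_0)$ and $\eta<\eta_0$. As soon as $g_\rho$ is known, she selects for each $0<r<d$ one rational subspace $W$ of dimension $r$ that minimises the norm of
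\[
\zeta_W=D_{\omega^0}\,g_\rho\,\xi_W .
\]
She writes $\zeta_W=\sum_J\zeta_{W,J}\wedge e_J$, where $J$ runs over the sets of inner indices, $e_J$ is the corresponding wedge product of basis vectors, and $\zeta_{W,J}\in\bigwedge^{r-|J|}V$. Each $\zeta_{W,J}$ is decomposable, being a projection of a contraction of $\zeta_W$. She makes a request for each of them at scale $\rho$ with tolerance $\eta$.

\medskip
\textit{The moves are legal.} Consider Alice's answer to a ball $B$. By Lemma \ref{lem:request}, a node of depth $\ell$ contributes to it only if $\lambda(\omega)=-\log\rad(B)+O(L_\ell)$. If the node belongs to the tree with root $tw$, then $\lambda(\omega)=t\lambda(w)+O(\ell L_\ell)$. So only $O((\ell+1)L_\ell)$ values of $t$ occur, and each tree has at most $2^\ell$ nodes of depth $\ell$. The sum in \eqref{eq:legal} is therefore at most
\[
C\beta^{-c}\sum_{\ell\ge0}(\ell+1)L_\ell\,2^\ell e^{-c\gamma\eps L_\ell/2}
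=C\beta^{-c}e^{-c\gamma\eps L_0/2}\sum_{\ell\ge0}(\ell+1)(L_0+\ell\Delta)(2/e)^\ell ,
\]
which is less than $\theta$ for large $L_0$.

\medskip
\textit{The strategy wins.} Let $g$ be an outcome that lies in no deleted slab. We show that $g$ violates no terminal node, and that if it violates any other node then it violates one of its children. As the trees are finite, $g$ then violates no root, and so $g\in E(w)$.

At a terminal node all entries of $\omega$ have modulus at most $3d^2L$. Hence $\cov(D_\omega g,W)\ge-3d^3L-C\ge-A$ for all $W$, and there is no violation.

At a short node, passing to the child changes each $\cov(D_\omega g,W)$ by at most $abT\le d^3L$. Since $h$ increases, the threshold decreases by at least $4d^3L-4d^4\Delta\ge d^3L$. So a violation passes to the child.

Now suppose that $g$ violates a long node $\omega$. Let $Z$ and $Y=Y_\rho(g)$ be as in \eqref{eq:Y}. Write $Z=Z_1+Z_2$, where $I+Z_1=n_{\rho Y}$ and $Z_2$ vanishes in the corner. Since $Z_1^2=0$,
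\[
g=(I+Z_2-Z_2Z_1)\,n_{\rho Y}\,g_\rho .
\]
Conjugation by any of $D_\omega$, $D_{\omega^+}$, $D_{\omega^-}$ takes the first factor to $I+O(e^{-L})$. Indeed, an entry outside the corner is multiplied by at most $e^{\lambda(\omega)-2dL}\le e^{-L}/\rho$ under $D_\omega$, and by at most $e^{-L}/\rho$ under $D_{\omega^\pm}$. The entries of $Z_2Z_1$ become at most $d\rho^2e^{\lambda(\omega)}=de^{2hL-\lambda(\omega)}\le de^{-L}$. Moreover $D_{\omega^0}n_{\rho Y}=n_YD_{\omega^0}$, and $n_Y$ is bounded and commutes with $D_{\pm\eps L\bz}$. So for every rational subspace $W$,
\begin{equation}\label{eq:compare}
\|D_\omega g\xi_W\|\asymp\|D_{L\bff}\,n_Y\zeta_W\|,\qquad
\|D_{\omega^\pm}g\xi_W\|\asymp\|D_{\pm\eps L\bz}\,\zeta_W\| .
\end{equation}
In particular $\cov(D_\omega g,W)$ and $\log\|\zeta_W\|$ differ by at most $abL+C\le d^2L$.

Choose $W$ to minimise $\cov(D_\omega g,W)+A\langle W\rangle$, and put $r=\dim W$. The minimum is negative, so $0<r<d$. By Lemma \ref{lem:isolation} with $A'=0$, every other rational $W'$ of dimension $r$ satisfies
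\[
\log\|\zeta_{W'}\|\ge\log\|\zeta_W\|+2A-2d^2L>\log\|\zeta_W\| .
\]
Thus $W$ is the subspace that Alice selected, and \eqref{eq:request} holds for all the vectors $\zeta_{W,J}$.

Write $\zeta=\zeta_W$ and $Q=\|D_{L\bff}\,n_Y\zeta\|$, and let $\zeta^{(j)}$ be as in Lemma \ref{lem:unimodal}. The map $D_{L\bff}\,n_Y$ acts separately on the mutually orthogonal spaces $\bigwedge^{r-|J|}V\wedge e_J$. So \eqref{eq:request} gives
\begin{equation}\label{eq:components}
\|\zeta^{(j)}\|\le\eta^{-1}Q\quad\text{if $j$ is idle},\qquad
\|\zeta^{(j)}\|\le\eta^{-1}e^{-L}Q\quad\text{otherwise}.
\end{equation}
Between any two idle numbers there is one that is not idle. By Lemma \ref{lem:unimodal}, the second bound in \eqref{eq:components} therefore holds for all $j$ with at most one exception $j_0$, which is idle.

The matrix $D_\bz$ multiplies $\zeta^{(j)}$ by $e^{jd-rh}$, and $|jd-rh|\le d^2$. We claim that
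\begin{equation}\label{eq:nonzero}
j_0d-rh\ne0 .
\end{equation}
For $j_0\in\{0,h\}$ this holds because $0<r<d$. In the remaining case $a=b=\kappa_*\ge2$ and $j_0\in\{2,h-2\}$. Then $a_0=b_0=\kappa_*$, and $j_0d=rh$ would give $d=\kappa_*r$ or $d=\kappa_*(d-r)$, contrary to \eqref{eq:divides}.

By \eqref{eq:nonzero} we can choose the sign so that $D_{\pm\eps L\bz}$ multiplies $\zeta^{(j_0)}$ by at most $e^{-\eps L}$. If there is no exception, either sign will do. Since $\eps d^2\le1/2$,
\[
\|D_{\pm\eps L\bz}\,\zeta\|\le C\eta^{-1}Q\max\big(e^{-\eps L},e^{\eps d^2L-L}\big)\le Ce^{-\eps L/2}Q .
\]
By \eqref{eq:compare},
\[
\cov(D_{\omega^\pm}g,W)\le\cov(D_\omega g,W)-\eps L/2+C .
\]
On passing to the child, $A\langle W\rangle$ increases by at most $4d^6\Delta$. This is less than $\eps L/2-C$ for large $L_0$. So $g$ violates the child. \qed

\begin{rem}\label{rem:exceptional}
Condition \eqref{eq:exceptional} enters only through \eqref{eq:nonzero}. If the argument is run with $\kappa$ in place of $\kappa_*$ for exceptional weights, then a subspace of dimension $d/\kappa$ that is the sum of a plane in $V$ and a subspace of $V^\perp$ can be neutral for both $\bff$ and $\bz$, along a variety of codimension $\kappa-1$.
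\end{rem}

\subsection{The square case}\label{sec:square}

Let $a_0=b_0=\kappa_*=d/2$. There are no inner coordinates, so $\bz$ is of no help. On the other hand only one flow is involved, and a single request protects a subspace for all later times. We use the block $a=b=d/2$, and rescale time so that $w=(1,\ldots,1,-1,\ldots,-1)$.

Fix a small $\eta>0$ and then a large integer $\tau_0$. For each integer $\tau\ge\tau_0$ put $\rho=e^{-2\tau}$. For each $0<r<d$, Alice selects one rational subspace $W$ of dimension $r$ minimising the norm of $\zeta_W=D_{\tau w}g_\rho\xi_W$, and makes a request for $\zeta_W$ at scale $\rho$ with tolerance $\eta$. At most $1+\log(1/\beta\eta)$ values of $\tau$ contribute to any one turn. So the sum in \eqref{eq:legal} is at most $C(1+\log(1/\beta\eta))\beta^{-c}\eta^{\gamma c}$, and her moves are legal if $\eta$ is small.

Let $g$ be an outcome that lies in no deleted slab, and write $\phi_\tau(W)=\cov(D_{\tau w}g,W)$. For $\tau\ge\tau_0$ we can factor $gg_\rho^{-1}=P\,n_{\rho Y}$, where $P=I+O(\rho)$ is lower block triangular and $Y=Y_\rho(g)+O(\rho)$. The conjugates of $P$ by $D_{\tau'w}$, $\tau'\ge0$, stay close to $I$. Hence for all $W$ and all $\tau'\ge\tau$,
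\[
\phi_{\tau'}(W)=\log\|D_{(\tau'-\tau)w}\,n_Y\zeta_W\|+O(1).
\]
In particular $\phi_\tau(W)=\log\|\zeta_W\|+O(1)$. If $W$ was selected at time $\tau$, then $\|\pi_r(n_Y\zeta_W)\|\ge\frac\eta2\|\zeta_W\|$, because $\tau_0$ is large. The flow does not contract the image of $\pi_r$, so
\begin{equation}\label{eq:protected}
\phi_{\tau'}(W)\ge\phi_\tau(W)-\log(C/\eta)\qquad\text{for all }\tau'\ge\tau .
\end{equation}

Put $A'=d+\log(C/\eta)>d$. Take $A$ much larger than $A'$, and so large that $\phi_{\tau_0}(W)\ge-A\langle W\rangle$ for all $W$. We claim that
\begin{equation}\label{eq:claim}
\phi_{\tau'}(W)\ge-A\langle W\rangle-A'\qquad\text{for all $W$ and all integers }\tau'\ge\tau_0 .
\end{equation}
Suppose not, and take a counterexample $(\tau',W)$ with $\tau'$ minimal. Let $\tau>\tau_0$ be the first integer time at which $\phi_\tau(W)<-A\langle W\rangle$. In one unit of time $\phi(W)$ changes by at most $d$, so $\tau<\tau'$ and $\phi_\tau(W)\ge-A\langle W\rangle-d$. Since \eqref{eq:claim} holds at time $\tau$, Lemma \ref{lem:isolation} gives $\phi_\tau(W')\ge\phi_\tau(W)+2A-2A'$ for every other $W'$ of the same dimension. So $W$ was selected at time $\tau$. Now \eqref{eq:protected} gives $\phi_{\tau'}(W)\ge-A\langle W\rangle-A'$, a contradiction.

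Applying \eqref{eq:claim} to lines shows that $g\in E(w)$. This completes the proof of Theorem \ref{thm:slab}. \qed

\section{Intersection with fractals}

\begin{proof}[Proof of Corollary \ref{cor:fractals}]
By Theorem \ref{thm:slab} each set $\bad(\br_i;\bs_i)$ is $N-\kappa_0$ slab winning, and hence so is their intersection. By Lemma \ref{lem:games} the intersection is $N-\kappa_0$ potential winning, and Proposition \ref{prop:bhns} applies. A Lipschitz submanifold of dimension $\delta$ contains a bi-Lipschitz image of a $\delta$ dimensional cube, which is $\delta$ Ahlfors regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}, assuming Theorem \ref{thm:sharp}]
Each condition is sufficient by Theorem \ref{thm:slab}, Lemma \ref{lem:games} and Proposition \ref{prop:bhns}. For necessity we may assume that $N>1$. Statements 2 and 3 follow from Theorem \ref{thm:sharp} and Proposition \ref{prop:bhns}.

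For statement 1, let $k<N-\kappa$, and let $K$ be a compact $\delta$ Ahlfors regular set disjoint from $\bad(\br;\bs)$, with $\delta>k$. Inside a small ball of radius $\rho/2$ centred on $K$, a $k$-slab of width $3\beta\rho$ has measure $O(\beta^{\delta-k}\rho^\delta)$. For small $\beta$ it therefore misses some point of $K$ in that ball. So Bob can always choose a legal ball of radius $\beta\rho$ centred on $K$, and then the outcome lies in $K$.
\end{proof}

\section{Counterexamples}\label{counters}

We prove Theorem \ref{thm:sharp} and the second half of Theorem \ref{thm:flows}. Let $\sigma$ be the permutation matrix that reverses the coordinates. The map $g\mapsto\sigma(g^{-1})^{\mathsf T}\sigma$ is locally bi-Lipschitz and takes $E(w)$ to $E(-w_d,\ldots,-w_1)$, because a set of lattices is bounded if and only if the set of their duals is. It exchanges $a_0$ with $b_0$, and $m\times n$ matrices with $n\times m$ matrices. We may therefore assume that $\kappa=a_0$.

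Fix a cube $Q_0\sub\PPP\cap\GL_d(\RR)$. For $\eps>0$ consider the open set
\[
\mathcal D_\eps=\{g\in\PPP:\ \|D_{tw}\,gv\|_\infty<5\eps\text{ for some }t>0\text{ and }v\in\ZZ^d\setminus\{0\}\}.
\]
A point that lies in every $\mathcal D_\eps$ is outside $E(w)$.

\subsection{Flat pieces of codimension $\kappa$}

\begin{lemma}\label{lem:pieces}
There is $\vartheta=\vartheta(w)>0$ with the following property. For every $\eps>0$ and every sufficiently small $\rho>0$, all $g_0\in Q_0$ outside a set of Lebesgue measure at most $C(\eps)\rho^\vartheta$ lie within $\rho/8$ of an affine subspace $\Pi\sub\PPP$ of codimension $\kappa$ such that $\Pi\cap B(g_0,2\rho)\sub\mathcal D_\eps$.
\end{lemma}

\begin{proof}
Write $\lambda=w_1-w_d$. Choose $0<\vartheta<w_1/\lambda$ with $(1+\vartheta)(w_{\kappa+1}-w_d)<\lambda$, and define $t$ by $e^{\lambda t}=\rho^{-1-\vartheta}$. With a small constant $c_1>0$ depending on $Q_0$, put
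\[
A_i=c_1\eps\rho\,e^{-w_dt}\quad(i\le\kappa),\qquad A_i=\eps e^{-w_it}\quad(i>\kappa).
\]
Then $\prod_iA_i=c_1^\kappa\eps^d\rho^{-\kappa\vartheta}$. We look for $v\in\ZZ^d$ with
\begin{equation}\label{eq:box}
|(g_0v)_i|\le A_i\quad(i<d),\qquad A_d\le(g_0v)_d\le3A_d .
\end{equation}
By the transference theorem \cite[Chapter XI]{Cassels}, the covering radius of a lattice times the first minimum of its dual is bounded in terms of $d$. So there is a constant $C_d$ such that \eqref{eq:box} has a solution unless the dual of $g_0\ZZ^d$ has a nonzero point $y$ with $|y_i|\le C_d/A_i$ for all $i$.

This happens on a set of measure $O(\prod_iA_i^{-1})$. In the group case this follows from Siegel's mean value theorem \cite{Siegel}. In the matrix case, as $\rho\to0$ we have $A_i\to0$ for $i\le m$ and $A_i\to\infty$ for $i>m$. The dual lattice consists of the points $(p,\,q-X^{\mathsf T}p)$ with $p,q$ integral. There are $O(\prod_{i\le m}A_i^{-1})$ possible vectors $p$, and $p=0$ cannot occur. For each $p\ne0$ the remaining conditions define a set of measure $O(\prod_{i>m}A_i^{-1})$.

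Given $v$ as in \eqref{eq:box}, let $\Pi=\{g\in\PPP:(gv)_1=\cdots=(gv)_\kappa=0\}$. Adding multiples of the last row of $g_0$ to its first $\kappa$ rows keeps us in $\PPP$ and changes the first $\kappa$ coordinates of $g_0v$ independently. So $\Pi$ has codimension $\kappa$. It is reached from $g_0$ with multiples of modulus at most $A_1/A_d=c_1\rho$, and hence passes within $\rho/8$ of $g_0$ if $c_1$ is small.

Finally, $\|v\|=O(A_d)$. For $g\in\Pi\cap B(g_0,2\rho)$ and $i>\kappa$ we therefore have
\[
e^{w_it}|(gv)_i|\le3\eps+O\big(\eps\rho\,e^{(w_i-w_d)t}\big).
\]
By the choice of $\vartheta$, this is less than $5\eps$ for small $\rho$. So $g\in\mathcal D_\eps$.
\end{proof}

\subsection{Regular sets without badly approximable points}

Say that a cube of radius $\rho$ is \emph{centred near} an affine subspace $\Pi$ if its centre is within $\rho/4$ of $\Pi$. There is $0<c_0\le1$, depending only on $N$, such that for every integer $R\ge2$ a cube of radius $\rho$ centred near a subspace $\Pi$ of codimension $\kappa$ contains at least
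\[
M=\lfloor c_0R^{N-\kappa}\rfloor
\]
cubes of radius $\rho/R$ with disjoint interiors and with centres on $\Pi$. Take $R$ so large that $M\ge2$ and $R^\vartheta>2$. By an \emph{$M$-tree} we mean a tree of cubes in which every cube other than a leaf contains exactly $M$ children, which are $R$ times smaller and have disjoint interiors.

\begin{lemma}\label{lem:subtree}
For every cube $Q\sub Q_0$ and every $\eps>0$ there is a finite $M$-tree with root $Q$, not reduced to its root, all of whose leaves are contained in $\mathcal D_\eps$.
\end{lemma}

\begin{proof}
Cut $Q$ into $R^N$ equal cubes, and repeat until $l$ generations have been formed, where $l$ is large. Let $\rho$ be the radius of the cubes of the last generation. Call such a cube \emph{good} if the concentric cube of radius $\rho/8$ contains a point $g_0$ for which the conclusion of Lemma \ref{lem:pieces} holds. The proportion of cubes that are not good is at most $C(\eps,Q)R^{-\vartheta l}$, which is less than $2^{-l}$ for large $l$.

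Working backwards, call a cube of an earlier generation good if at least $M$ of its $R^N$ subcubes are good. Since $M\le R^N/2$, if a cube is not good then at least half of its subcubes are not good. If $Q$ were not good, the proportion above would be at least $2^{-l}$. So $Q$ is good, and it is the root of an $M$-tree whose leaves are good cubes of radius $\rho$.

Each such leaf $Q'$ is centred near a subspace $\Pi$ of codimension $\kappa$ with $\Pi\cap Q'\sub\mathcal D_\eps$. Continue the tree below $Q'$ using cubes with centres on $\Pi$. As $\Pi\cap Q'$ is compact and $\mathcal D_\eps$ is open, after finitely many generations all these cubes lie in $\mathcal D_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} and of the second half of Theorem \ref{thm:flows}]
Apply Lemma \ref{lem:subtree} to $Q_0$ with $\eps=1$, then to each leaf with $\eps=1/2$, then to each new leaf with $\eps=1/3$, and so on. The result is an infinite $M$-tree without leaves. Its limit set $K$ is compact and lies in every $\mathcal D_\eps$, so it is disjoint from $E(w)$.

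Give each branch of length $l$ the mass $M^{-l}$, and push the resulting measure forward to $K$. A ball of radius $2R^{-l}\rad(Q_0)$ centred on $K$ contains one cube of generation $l$ and meets a bounded number of them. Hence $K$ is Ahlfors regular of dimension $\log M/\log R$, which tends to $N-\kappa$ as $R\to\infty$.
\end{proof}

\end{document}
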